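\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmks}[thm]{Remarks}

\title[Hook classes and connectedness of cells]{On hook classes, decreasing sequences, and the connectedness of cells in affine Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lusztig has conjectured that every left cell of an affine Weyl group is left-connected. We prove this in types $\tilde C_n$ and $\tilde D_n$, in every rank, for all two-sided cells attached to unipotent classes of hook Jordan type in the dual orthogonal group. We also parametrize the left cells in question by explicit rays of alcoves. The conjecture in its full generality remains open.
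\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be an affine Weyl group with simple reflections $S$. A subset of $W$ is \emph{left-connected} if one can pass between any two of its elements, without leaving it, by successive left multiplications by members of $S$. Kazhdan--Lusztig left cells are defined through multiplication in the Hecke algebra, so it is not clear that they should have this property. Lusztig conjectured in 1983 that they do \cite{As}. Equivalently, the alcoves belonging to a right cell should form a gallery-connected region.

The two-sided cells of $W$ are indexed by the unipotent classes of a complex group $G$, and one may consider the conjecture one class at a time. In this paper we settle it for $G=SO_N$ and the classes of Jordan type $(N-k,1^k)$. These form a chain joining the regular class to the trivial one. The corresponding cells contain the longest elements of the parabolic subgroups of type $B_m$ in $\tilde C_n$ and of type $D_{m+1}$ in $\tilde D_n$, and their $a$-values are $m^2$ and $m(m+1)$. This falls short of the whole conjecture: we do not treat the other classes of $SO_N$, type $\tilde B_n$, or the exceptional types.

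Shi proved the conjecture in type $\tilde A_n$ \cite{S86} and for the lowest two-sided cell \cite{S88}, and he studied left cells containing fully commutative elements in \cite{S06}. Other known cases, of small rank or small $a$-value, come from determining the cells explicitly; see \cite{Gu} for rank two. Xi \cite{Xi} showed that a left cell has finitely many left-connected components. The second lowest two-sided cell has recently been studied by Xie--Zhou \cite{XZ} and, in type $\tilde B_n$, by Parkinson \cite{Pa}. The closest precedent for our result is Shi's treatment \cite{S15} of hook partitions for a quasi-split weight function on $\tilde C_n$. There the cells are inherited from type $\tilde A$, which is not the case for equal parameters. To our knowledge, the theorem below is new except when $m$ or $n$ is small.

Several of our tools have earlier sources. The use of decreasing sequences to locate an element among the cells goes back to Shi's work in type $\tilde A$. The passage from a decreasing sequence to a factor of a reduced word is modelled on a theorem of Tenner \cite{Te} for symmetric groups. Lemma~\ref{lem:strip} rests on Lusztig's periodic modules \cite{Lper}, as developed by Guilhot, Little and Parkinson \cite{GLP}.

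Section~\ref{sect:back} fixes notation and states the theorem. Section~\ref{sect:outline} contains the part of the proof common to both types. We show there that certain convex regions lie in the two-sided cell, and we compare their number with the known number of right cells. It then remains to join every element of the cell to one of these regions. This is done in Section~\ref{sect:combin}, first in type $\tilde D_n$ and then in type $\tilde C_n$.

Hook classes are accessible because a single decreasing sequence already forces an element down to the level of its cell. For a general class one must control several families of such sequences at once, and we do not know how to do this.

\section{Background and definitions}
\label{sect:back}

Throughout, $G=SO_N(\C)$. Either $N=2n+1$ with $n\ge2$, and $W$ has type $\tilde C_n$ (``type $C$''), or $N=2n$ with $n\ge 4$, and $W$ has type $\tilde D_n$ (``type $D$''). The Weyl group of $G$ is $W_0$.

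\subsection{Cells and unipotent classes}

Write $R(x)$ for the right descent set of $x\in W$. For $K\subsetneq S$, write $w_K$ for the longest element of $W_K$. If $x=x_1ux_2$ and the lengths add, we call $u$ a \emph{factor} and $x_1u$ a \emph{prefix} of $x$. Let $\cO(x)$ be the unipotent class attached to the two-sided cell of $x$, so that $\cO(1)$ is regular. Classes are ordered by inclusion of closures. We use the following facts.

\begin{enumerate}
\item[(A)] The map $\cO$ induces a bijection from two-sided cells to unipotent classes \cite[Theorem~4.8]{L4}, and $x\le_{LR}y$ if and only if $\cO(x)\le\cO(y)$ \cite[Theorem~4]{Be}. In particular, $\cO(x)\le\cO(u)$ for every factor $u$ of $x$.
\item[(B)] If $x\le_Ry$ and $\cO(x)=\cO(y)$, then $x\sim_Ry$, and likewise for $\le_L$. The set $R(x)$ is constant on left cells. If $s\in S$ and neither of $R(x)$, $R(xs)$ contains the other, then $x\sim_R xs$. See \cite[Chapters 8, 14, 15]{Lbook}.
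\item[(C)] Suppose the image of $W_K$ in $W_0$ is the Weyl group of a Levi subgroup $L\subset G$. Then $\cO(w_K)$ is the Richardson class induced from $L$. This is the compatibility of $\cO$ with truncated induction \cite[\S6]{L4}.
\item[(D)] Let $u$ be unipotent, with Springer fibre $\cB_u$ and reductive centralizer $F$. There is a finite $F$-set $Y$, on which $F^\circ$ and the centre of $G$ act trivially, whose orbits are in bijection with the right cells in the two-sided cell of $u$. For $g\in F$ of finite order, $|Y^g|$ is the Euler characteristic $\chi(\cB_u^g)$. This comes from \cite{BO,BM}; for this formulation see \cite[Theorems~3.3 and~4.4]{Xie}.
\end{enumerate}

We now fix an integer $m$ and put
\[
k=2m,\ \ 1\le m\le n-1\ \ \text{(type $C$)};\qquad k=2m+1,\ \ 1\le m\le n-2\ \ \text{(type $D$)}.
\]
Let $\cO_k$ be the class of Jordan type $(N-k,1^k)$, and let $\bc$ be its two-sided cell. Two elements of $\bc$ are \emph{linked} if one can pass between them within $\bc$ by right multiplications by elements of $S$. The equivalence classes for this relation are the \emph{components} of $\bc$. By (B), each component lies in one right cell. From (A) we obtain:
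\begin{equation}\label{eq:sandwich}
\begin{gathered}
\text{if $y$ is a prefix of $x$, $\cO(x)\ge\cO_k$ and $\cO(y)\le\cO_k$,}\\
\text{then $x$ and $y$ lie in $\bc$ and are linked.}
\end{gathered}
\end{equation}

\subsection{Alcoves and chains}

For $\nu\in\Z$, let $\sigma_\nu(t)=2\nu-t$. These reflections of $\R$ generate an infinite dihedral group $\Delta$. Let $\Omega\subset\R$ be the set of odd multiples of $1/2n$, and let $b_1<\dots<b_n$ be its points in $(0,1)$. An \emph{orbit} will mean a $\Delta$-orbit in $\Omega$. Each orbit is the union of two \emph{classes} $[\omega]=\omega+2\Z$ and $[-\omega]$.

Let $V\cong\R^n$ be the affine space of $\Delta$-equivariant maps $q:\Omega\to\R$. The \emph{walls} are the hyperplanes
\[
H(\omega,\omega')=\{q\in V\mid q(\omega)=q(\omega')\},
\]
where $\omega,\omega'$ lie in different orbits or, in type $C$ only, $\omega'=\sigma_\nu\omega$ for some $\nu$. The reflections in the walls generate $W$. Let $b\in V$ be the inclusion map, and let $A$ be the alcove containing it.

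For $x\in W$, the point $p=xb$ is a permutation of $\Omega$. Put $\omega_i=p^{-1}(b_i)$. The wall of $xA$ of type $s_i$, for $0<i<n$, is $H(\omega_i,\omega_{i+1})$. Those of types $s_0$ and $s_n$ are $H(-\omega_1,\omega_1)$ and $H(\omega_n,2-\omega_n)$ in type $C$, and $H(-\omega_1,\omega_2)$ and $H(\omega_{n-1},2-\omega_n)$ in type $D$. In each case $s_i\in R(x)$ if and only if the first of the two points named is greater than the second.

Let $K_0=\{s_0,\dots,s_{m-1}\}$ in type $C$ and $K_0=\{s_0,\dots,s_m\}$ in type $D$. Let $K_1$ be its image under $s_i\mapsto s_{n-i}$. Call $K\subsetneq S$ \emph{forbidden} if the image of $W_K$ in $W_0$ is the Weyl group of a Levi subgroup $GL_{m+2}\times GL_1^{n-m-2}$. We apply (C) and the formula for induced classes \cite[\S7.3]{CM}. It gives $w_{K_0},w_{K_1}\in\bc$. It also shows that for forbidden $K$, the largest part of $\cO(w_K)$ is at most $N-2m-2<N-k$. Hence
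\begin{equation}\label{eq:forbidden}
\text{if $\cO(x)\ge\cO_k$, then $x$ has no factor $w_K$ with $K$ forbidden.}
\end{equation}
The map $t\mapsto 1-t$ induces the automorphism $s_i\mapsto s_{n-i}$. It preserves $\bc$, and it lets us interchange even and odd $\nu$ in our arguments.

Call $p\in V$ \emph{generic} if it is injective. A generic $p$ determines two partial orders on $\Omega$:
\[
\omega\succ\omega'\iff \omega<\omega',\ p(\omega)>p(\omega');\qquad
\omega\lhd\omega'\iff \omega<\omega',\ p(\omega)<p(\omega').
\]
Translations in $\Delta$ preserve both orders, and reflections reverse both. We always have $\omega\lhd\omega+2$. A wall $H(\omega,\omega')$ separates $p$ from $b$ exactly when $\omega$ and $\omega'$ are $\succ$-comparable. A \emph{chain of length $l$} is a sequence $\gamma_1\succ\dots\succ\gamma_l$.

\subsection{Levi subgroups and strips}

Let $L\subset G$ be a Levi subgroup containing the maximal torus. An \emph{$L$-wall} is a wall whose reflection maps into the Weyl group of $L$. Let $\cO_L$ be the class of a regular unipotent element of $L$.

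\begin{lem}\label{lem:strip}
If no $L$-wall separates $A$ from $xA$, then $\cO(x)\ge\cO_L$.
\end{lem}

\begin{proof}
Normalize the Hecke algebra by $(T_s-v)(T_s+v^{-1})=0$, and let $C_x\in T_x+\sum_{y<x}\Z[v^{-1}]T_y$ be the Kazhdan--Lusztig basis. Let $\cS$ be the set of $y\in W$ such that no $L$-wall separates $A$ from $yA$. The periodic module for $L$ \cite{Lper,GLP} is a right module with basis $\{[y]\mid y\in\cS\}$. If $ys\in\cS$, then $[y]T_s$ is $[ys]$ or $[ys]+(v-v^{-1})[y]$. Otherwise it is $-v^{-1}[y]$.

This module is free of finite rank over a Laurent polynomial ring. Its specializations are the modules parabolically induced from the unramified twists of the Steinberg module for $L$. For real $v>1$ and a generic twist, they are simple with unipotent parameter $\cO_L$ \cite{KL}. By \cite[Theorem~4.2]{L4}, they therefore come from the summand of the asymptotic algebra attached to $\cO_L$. So $C_x$ kills all of them, and hence the periodic module, unless $\cO(x)\ge\cO_L$.

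Now let $x\in\cS$. All prefixes of $x$ lie in $\cS$, so $[x]$ has coefficient $1$ in $[1]T_x$. For $y<x$, the vector $[1]T_y$ involves only $[y']$ with $y'\le y$. Thus $[1]C_x\neq0$.
\end{proof}

Here is how Levi subgroups will arise. Partition $\Omega$ into unions of classes $P_j$, indexed by a finite set of real numbers symmetric about $0$, with $-P_j=P_{-j}$. The walls $H(\omega,\omega')$ with $\omega,\omega'$ in a common $P_j$ are the $L$-walls for a Levi subgroup $L=\prod_{j>0}GL_{n_j}\times SO_{N'}$. Here $n_j$ is the number of classes in $P_j$, and $N'=N-2\sum_{j>0}n_j$. The Jordan type of $\cO_L$ consists of two parts $n_j$ for each $j>0$, together with $(N')$ in type $C$, or with $(N'-1,1)$ in type $D$ when $N'>0$.

\subsection{Statement of the main result}

\begin{defn}
A \emph{frame} is a sequence $\theta=(\theta_1,\dots,\theta_m)$ of classes lying in distinct orbits. We write $M(\theta)$ for the union of the remaining $n-m$ orbits. Define $\eta_\theta:\Omega\to\R$ to be $\pm(m+1-j)$ on $\pm\theta_j$, and $0$ on $M(\theta)$.

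In type $C$, two frames $\theta,\theta'$ are \emph{twins} if $\theta_j=\theta'_j$ for $j<m$ and $\{\theta_m,\theta_m'\}=\{[\alpha],[-\beta]\}$, where $\alpha<\beta$ are consecutive among the points of $\Omega\cap(0,1)$ lying outside the orbits of $\theta_1,\dots,\theta_{m-1}$.
\end{defn}

\begin{thm}\label{thm:main}
Let $\bc$ be the two-sided cell attached to the class $(N-k,1^k)$.
\begin{enumerate}
\item Every left cell in $\bc$ is left-connected.
\item For each frame $\theta$, the alcoves containing the generic points $b+t\eta_\theta$, $t\gg0$, belong to a single right cell in $\bc$. Every right cell in $\bc$ arises in this way.
\item In type $D$, distinct frames give distinct right cells. In type $C$, two distinct frames give the same right cell if and only if they are twins.
\end{enumerate}
\end{thm}

\begin{rmks}
(1) Our bounds on $m$ omit two hook classes of $SO_N$. The regular class has the cell $\{1\}$, and the trivial class is covered by \cite{S88}. So Lusztig's conjecture holds for all hook classes of $SO_N$.

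(2) Since inversion exchanges left and right cells, part (1) says that the components of $\bc$ are its right cells. We prove it in this form.
\end{rmks}

\section{The proof: Outline}
\label{sect:outline}

\subsection{Existence of long chains}

\begin{lem}\label{lem:chain}
If $x\in\bc$, then every generic $p\in xA$ has a chain of length $k$.
\end{lem}

\begin{proof}
Suppose not. Let $h(\omega)$ and $d(\omega)$ be the greatest lengths of a chain ending, respectively starting, at $\omega$. Then $h+d\le k$. The function $f=(d-h)/2$ is constant on classes, and it satisfies
\[
f(-\omega)=-f(\omega),\qquad |f|\le \tfrac{k-2}{2},\qquad \omega\succ\omega'\implies f(\omega)\ge f(\omega')+1.
\]
Let $\Lambda=\{-\frac{k-2}2,-\frac{k-2}2+1,\dots,\frac{k-2}2\}$, a set of $k-1$ numbers. Wherever $f\notin\Lambda$, change $f$ by $\frac12$ in the direction away from $0$. If $0\notin\Lambda$ and $f=0$ on an orbit, assign $\frac12$ to one of its classes and $-\frac12$ to the other. This gives an odd function $\tilde f:\Omega\to\Lambda$.

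If $\omega\succ\omega'$, then $\tilde f(\omega)\neq\tilde f(\omega')$. Indeed, equality would require $f$ to have been lowered at $\omega$ and raised at $\omega'$, whence $f(\omega)\le0\le f(\omega')$. So Lemma~\ref{lem:strip} applies to the Levi subgroup $L$ defined by the level sets of $\tilde f$. The Jordan type of $\cO_L$ has at most $k-1$ parts, and hence so has that of $\cO(x)\ge\cO_L$. But $\cO_k$ has $k+1$ parts.
\end{proof}

\subsection{From chains to factors}

Fix $x\in W$ and a generic $p\in xA$. Call $q\in V$ \emph{admissible} if $\omega\lhd\omega'$ implies $q(\omega)\le q(\omega')$.

\begin{lem}\label{lem:factor}
Let $q$ be admissible, and let $K\subset S$ be the type of the face containing it. Then $x=x_1ux_2$ with lengths adding, where $q\in x_1\overline A$, the element $x_1$ is minimal in $x_1W_K$, and $u\in W_K$. The length of $u$ is the number of walls through $q$ that separate $b$ from $p$. If all walls through $q$ do so, then $u=w_K$.
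\end{lem}

\begin{proof}
For small $\epsilon>0$, let $x_1A$ and $x_1uA$ be the alcoves containing $q+\epsilon(b-q)$ and $q+\epsilon(p-q)$. Admissibility says that no wall strictly separates $q$ from both $b$ and $p$. So the walls separating $b$ from $p$ form three disjoint sets: those strictly separating $b$ from $q$, those that separate $b$ from $p$ and contain $q$, and those strictly separating $q$ from $p$. These are the walls separating consecutive members of $A$, $x_1A$, $x_1uA$, $xA$. All assertions follow.
\end{proof}

\begin{lem}\label{lem:extend}
Let $\Omega'$ be a nonempty union of orbits, and let $q:\Omega'\to\R$ be equivariant. Assume that $q(\omega)\le q(\omega')$ whenever $\omega\lhd\omega'$ in $\Omega'$, with strict inequality if $\omega\lhd\xi\lhd\omega'$ for some $\xi\notin\Omega'$. Then $q$ has an admissible extension to $\Omega$ which lies on no wall $H(\xi,\omega)$ with $\xi\notin\Omega'$.
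\end{lem}

\begin{proof}
We add one orbit at a time. Let $\xi\notin\Omega'$. We want $q(\xi)$ to exceed $q(\omega)$ for all $\omega\lhd\xi$ in $\Omega'$, and to exceed every $\nu$ with $\sigma_\nu\xi\lhd\xi$. We impose the symmetric upper bounds as well.

Each lower bound is strictly less than each upper bound. For two points of $\Omega'$ this is the hypothesis. If $\omega\lhd\xi\lhd\sigma_\nu\xi$, then $\omega\lhd\xi\lhd\sigma_\nu\omega$, so $q(\omega)<2\nu-q(\omega)$ and $q(\omega)<\nu$. The opposite case is symmetric. Finally, $\sigma_{\nu'}\xi\lhd\xi\lhd\sigma_\nu\xi$ forces $\nu'<\nu$.

The bounds lie in the discrete set $q(\Omega')\cup\Z$, so we may choose $q(\xi)$ strictly between them and outside this set. The hypothesis then holds for the enlarged set.
\end{proof}

\begin{cor}\label{cor:mirror}
Let $E\subset\Omega$ be a $\sigma_\nu$-stable set consisting of two points from each of $r\ge1$ orbits. Assume that $E$ is convex for $\lhd$. Then some admissible $q$ is equal to $\nu$ on $E$ and lies only on walls $H(\gamma,\gamma')$ with $\gamma,\gamma'\in E$.
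\end{cor}

\begin{proof}
Put $q=\nu+2i$ on $E+2i$. Suppose $\gamma\lhd\gamma'+2i$ with $\gamma,\gamma'\in E$. If $i<0$, then $\gamma\lhd\gamma'+2i\lhd\gamma'$. Thus $E$ contains both $\gamma'+2i$ and $\gamma'$, which is impossible. If $i=0$, all points in between belong to $E$. So Lemma~\ref{lem:extend} applies.
\end{proof}

In our applications $r\ge 1$ in type $C$, and $2\le r\le n-1$ in type $D$. The face containing $q$ then has type $\{s_0,\dots,s_{r-1}\}$ if $\nu$ is even, and $\{s_n,\dots,s_{n-r+1}\}$ if $\nu$ is odd. To check the condition on orbits, we use the following observation:
\begin{equation}\label{eq:orbit}
\begin{gathered}
\text{if $E$ is $\sigma_\nu$-stable and $\tau\in E$ is $\succ$-comparable with all other points of $E$,}\\
\text{then the orbit of $\tau$ meets $E$ only in $\tau$ and $\sigma_\nu\tau$.}
\end{gathered}
\end{equation}
Indeed, otherwise $E$ would contain a second point of the class of $\tau$.

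\begin{cor}\label{cor:loop}
Suppose that $\cO(x)\ge\cO_k$. Let $E$ be a chain of $m+2$ points in distinct orbits, and let $\mu\in\R$. Then there are $\gamma,\gamma'\in E$ and $\nu\in\Z$ such that either
\begin{enumerate}
\item[(i)] $\nu\le\mu$, $\ \gamma+\gamma'<2\nu$, and $p(\gamma)+p(\gamma')<2\nu$; or
\item[(ii)] $\nu\ge\mu$, $\ \gamma+\gamma'>2\nu$, and $p(\gamma)+p(\gamma')>2\nu$.
\end{enumerate}
\end{cor}

\begin{proof}
Suppose not. Then $\gamma\lhd\sigma_\nu\gamma'$ implies $\nu>\mu$, and $\sigma_\nu\gamma'\lhd\gamma$ implies $\nu<\mu$. If $\mu$ is an integer, these implications remain true for $\mu+\frac12$, so we may assume $\mu\notin\Z$. Since $E$ is a chain, $\gamma\lhd\gamma'+2i$ implies $i>0$.

Therefore the equivariant map on $\Delta E$ which equals $\mu$ on $E$ is strictly increasing for $\lhd$. Extend it by Lemma~\ref{lem:extend}. The resulting point lies precisely on the walls $H(\gamma,\gamma')$ with $\gamma,\gamma'\in E$, and all of these separate $b$ from $p$. By Lemma~\ref{lem:factor}, $x$ has a factor $w_K$ with $K$ forbidden, contrary to \eqref{eq:forbidden}.
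\end{proof}

\subsection{Convex regions}

Let $\theta$ be a frame. A sequence $\Gamma=(\gamma_1<\dots<\gamma_k)$ in $\Omega$ is \emph{adapted} to $\theta$ if $\eta_\theta$ is strictly decreasing along it. Such sequences exist, since $\eta_\theta$ takes $2m+1\ge k$ values and is constant on classes. Let $\cR(\theta,\Gamma)$ be the set of $q\in V$ such that
\begin{itemize}
\item $q$ and $b$ lie strictly on the same side of every wall $H(\omega,\omega')$ with $\omega,\omega'\in M(\theta)$, and
\item $q(\gamma_1)>\dots>q(\gamma_k)$.
\end{itemize}
This \emph{region} is open and convex, and it contains $b+t\eta_\theta$ for $t\gg0$.

The next two propositions will be proved in Section~\ref{sect:combin}.

\begin{prop}\label{prop:strip}
Suppose that $\cO(x)\ge\cO_k$ and that some generic $p\in xA$ has a chain of length $k$. Then $x\in\bc$, and $x$ is linked to an element $y$ such that $R(y)$ contains $K_0$ or $K_1$.
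\end{prop}

\begin{prop}\label{prop:region}
Suppose that $y\in\bc$ and that $R(y)$ contains $K_0$ or $K_1$. Then $y$ is linked to an element whose alcove meets a region.
\end{prop}

Granting these, we continue with the proof of the theorem.

\begin{lem}\label{lem:kappa}
For each frame $\theta$, all alcoves meeting one of the regions $\cR(\theta,\Gamma)$ belong to a single component $\kappa(\theta)$ of $\bc$. In type $C$, twins have the same image under $\kappa$.
\end{lem}

\begin{proof}
The level sets of $\eta_\theta$ define a Levi subgroup $L=GL_1^m\times SO_{N-2m}$, for which $\cO_L=\cO_k$. Let $p\in xA$ be a generic point of $\cR(\theta,\Gamma)$. Lemma~\ref{lem:strip} gives $\cO(x)\ge\cO_k$, and $\Gamma$ is a chain for $p$. So $x\in\bc$ by Proposition~\ref{prop:strip}.

Any two regions with frame $\theta$ intersect, so their union is open and connected. The alcoves meeting a connected open set are connected by galleries among themselves. This proves the first claim.

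Let $\theta,\theta'$ be twins, with $\theta_m=[\alpha]$ and $\theta'_m=[-\beta]$. Choose an increasing sequence $\Gamma$ with $\gamma_m=\alpha$ and $\gamma_{m+1}=\beta$, and with $\gamma_j\in\theta_j$ and $\gamma_{2m+1-j}\in-\theta_j$ for $j<m$. It is adapted to both frames. Let $q$ be obtained from $b$ by exchanging its values at $\alpha$ and $\beta$, and then adding $\pm t(m-j)$ on $\pm\theta_j$ for $j<m$. For $t\gg0$, the point $q$ lies in both $\cR(\theta,\Gamma)$ and $\cR(\theta',\Gamma)$.
\end{proof}

\subsection{Counting}

Put $l=n-m$. There are $2^mn!/l!$ frames. In type $C$, each of the $2^{m-1}n!/(l+1)!$ choices of $(\theta_1,\dots,\theta_{m-1})$ has $2(l+1)$ completions, among which are $l$ disjoint pairs of twins. So the number of frames, with twins identified in type $C$, is
\[
n_\bc=\frac{2^{m-1}\,n!\,(l+2)}{(l+1)!}\quad\text{(type $C$)},\qquad n_\bc=\frac{2^m\,n!}{l!}\quad\text{(type $D$)}.
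\]

\begin{lem}\label{lem:count}
There are exactly $n_\bc$ right cells in $\bc$.
\end{lem}

\begin{proof}
We apply (D). An element $u\in\cO_k$ is regular in $L=GL_1^m\times SO_{N-2m}$. Taking fixed points of the connected centre of $L$ gives
\[
\chi(\cB_u)=|W_0|/|W_L|=2^mn!/l!.
\]
The reductive centralizer is $F=S(O_1\times O_k)$. In type $D$ it is generated by $F^\circ$ and $-1$, so it acts trivially on $Y$, and we are done.

In type $C$, $F$ has two components. Let $g\in F\smallsetminus F^\circ$ act by $-1$ on the Jordan block of size $2l+1$ and on one block of size $1$, and trivially on the others. Its connected centralizer is $SO_{2l+2}\times SO_{2m-1}$. The element $u$ is regular in the first factor and trivial in the second. Hence
\[
\chi(\cB_u^g)=|W_0|/|W(D_{l+1})|=2^mn!/(l+1)!.
\]
The number of orbits on $Y$ is $\frac12\bigl(\chi(\cB_u)+\chi(\cB_u^g)\bigr)=n_\bc$.
\end{proof}

We can now deduce Theorem~\ref{thm:main}. By Lemma~\ref{lem:chain} and Propositions~\ref{prop:strip} and~\ref{prop:region}, every component of $\bc$ has the form $\kappa(\theta)$. Thus we have surjections
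\[
\{\text{frames, up to twins in type $C$}\}\longrightarrow\{\text{components of }\bc\}\longrightarrow\{\text{right cells in }\bc\}.
\]
By Lemma~\ref{lem:count}, the first and last sets have the same size. So both maps are bijective, which proves all three parts.

\section{The proof: Combinatorics}
\label{sect:combin}

It remains to prove Propositions~\ref{prop:strip} and~\ref{prop:region} in each type. For the latter we may assume by symmetry that $K_0\subset R(y)$. Then $y\le_Lw_{K_0}$, and both elements lie in $\bc$, so (B) gives
\begin{equation}\label{eq:descent}
R(y)=K_0.
\end{equation}
In proving that proposition we take $p=yb$ and $\omega_i=p^{-1}(b_i)$.

\subsection{Type $D$}

\begin{lem}\label{lem:fork}
Under the hypotheses of Proposition~\ref{prop:strip}, there are $\nu\in\Z$ and a chain
\[
\tau_1\succ\dots\succ\tau_m\succ\alpha\succ\sigma_\nu\tau_m.
\]
\end{lem}

\begin{proof}
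Let $\gamma_1\succ\dots\succ\gamma_{2m+1}$ be a chain, and put $\alpha=\gamma_{m+1}$ and $\beta=\gamma_{m+2}$. Replacing the chain by its image under $\sigma_0$ if necessary, we may assume $\alpha\le p(\alpha)$. Then
\begin{equation}\label{eq:nested}
\gamma_j\le\alpha\le p(\alpha)\le p(\gamma_j)\qquad(j\le m+1).
\end{equation}
If $\sigma_\nu\beta\succ\alpha$ for some $\nu$, take $(\tau_1,\dots,\tau_m)=(\sigma_\nu\gamma_{2m+1},\dots,\sigma_\nu\beta)$. If $\sigma_\nu\beta=\alpha$, take $\tau_j=\gamma_j$. We assume that neither case occurs and derive a contradiction.

The points of $E=\{\gamma_1,\dots,\gamma_{m+2}\}$ lie in distinct orbits. For if $\gamma\succ\gamma'$ lie in one orbit, then $\gamma=\sigma_\nu\gamma'$ for some $\nu$, and $p(\gamma')<\nu<\gamma'$. By \eqref{eq:nested} this forces $\gamma'=\beta$, which we have excluded.

Since $\alpha\succ\beta$, there is $t\in(0,1)$ such that
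\[
\mu:=(1-t)\alpha+tp(\alpha)=(1-t)\beta+tp(\beta).
\]
Take $\gamma,\gamma',\nu$ as in Corollary~\ref{cor:loop}. If neither $\gamma$ nor $\gamma'$ is $\beta$, then \eqref{eq:nested} gives $\gamma+\gamma'\le2\mu\le p(\gamma)+p(\gamma')$, contradicting both (i) and (ii). The case $\gamma=\gamma'=\beta$ is also impossible, because $\mu$ lies between $\beta$ and $p(\beta)$. So the two points are $\beta$ and some $\gamma_j$ with $j\le m+1$.

Now $2\mu$ is a proper convex combination of $\alpha+\beta$ and $p(\alpha)+p(\beta)$. In case (i) we get $p(\alpha)+p(\beta)<2\nu\le2\mu$, and hence $\alpha+\beta>2\mu\ge2\nu$. In case (ii) we get $\alpha+\beta>2\nu\ge2\mu$, and hence $p(\alpha)+p(\beta)<2\mu\le 2\nu$. Either way
\[
2\nu-\beta<\alpha\qquad\text{and}\qquad 2\nu-p(\beta)>p(\alpha).
\]
That is, $\sigma_\nu\beta\succ\alpha$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:strip} in type $D$]
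Take a chain as in Lemma~\ref{lem:fork}, and write $\sigma=\sigma_\nu$. The set of $\alpha$ with $\tau_m\succ\alpha\succ\sigma\tau_m$ is finite, $\sigma$-stable, and convex for $\lhd$. Choose $\alpha$ in it with $|\alpha-\nu|$ minimal. Then no point lies strictly between $\alpha$ and $\sigma\alpha$ for $\lhd$.

Let $E$ consist of $\tau_1,\dots,\tau_m,\alpha$ and their images under $\sigma$. Any two points of $E$, except possibly $\alpha$ and $\sigma\alpha$, are $\succ$-comparable. So $E$ is convex for $\lhd$, and by \eqref{eq:orbit} it consists of two points from each of $m+1$ orbits.

Let $q$ be given by Corollary~\ref{cor:mirror}. Since $H(\alpha,\sigma\alpha)$ is not a wall in type $D$, every wall through $q$ separates $b$ from $p$. By Lemma~\ref{lem:factor}, $x$ has a prefix $y=x_1w_K$ with $K=K_0$ or $K_1$. We have $K\subset R(y)$ and $\cO(y)\le\cO_k$, and \eqref{eq:sandwich} completes the proof.
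\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:region} in type $D$]
Since $K_0\subset R(y)$, we have $\omega_{m+1}<\dots<\omega_2<-|\omega_1|$. Hence
\[
\Gamma=(\omega_{m+1},\dots,\omega_2,\omega_1,-\omega_2,\dots,-\omega_{m+1})
\]
is a chain. It is adapted to the frame $\theta=([\omega_{m+1}],\dots,[\omega_2])$. We show that $p\in\cR(\theta,\Gamma)$.

Consider the walls $H(\omega,\omega')$ with $\omega,\omega'\in M(\theta)$. The component of their complement containing $p$ is given by
\[
|q(\omega_1)|<q(\omega_{m+2})<\dots<q(\omega_{n-1})<\min\bigl(q(\omega_n),\,2-q(\omega_n)\bigr).
\]
When $m+2=n$, this is to be read as $|q(\omega_1)|<\min(q(\omega_n),2-q(\omega_n))$. We must check these inequalities for $q=b$. Those not involving $\omega_1$ follow from \eqref{eq:descent}. It remains to show that $|\omega_1|<\xi$ for $\xi=\omega_{m+2}$, and also for $\xi=2-\omega_n$ if $m+2=n$. Put $s=s_{m+1}$ in the first case and $s=s_n$ in the second.

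The set $I=K_0\cup\{s\}$ has type $D_{m+2}$. Write $y=y'zw_{K_0}$, with $y'$ minimal in $y'W_I$, and with $z\in W_I$ minimal in $zW_{K_0}$. The walls through the face of $yA$ of type $I$ are those through the face of type $K_0$, together with the walls $H(\xi,\pm\omega_i)$ for $i\le m+1$. So $\ell(z)$ is the number of points $\pm\omega_i$, $i\le m+1$, that are greater than $\xi$.

Suppose $\xi<|\omega_1|$. Then $|\omega_1|,-\omega_2,\dots,-\omega_{m+1}$ are such points, and $\ell(z)\ge m+1$. Every minimal coset representative of length at least $m+1$ in $W_I/W_{K_0}$ has a reduced word ending in $s_1s_2\cdots s_ms$ or in $s_0s_2\cdots s_ms$. In the first case, $zw_{K_0}$ has the factor
\[
s_1s_2\cdots s_ms\cdot w_{\{s_1,\dots,s_m\}}=w_{\{s_1,\dots,s_m,s\}},
\]
and the set $\{s_1,\dots,s_m,s\}$ is forbidden. The second case is the same with $s_0$ in place of $s_1$. Both contradict \eqref{eq:forbidden}.
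\end{proof}

\subsection{Type $C$}

Here a chain of length $k$ need not yield a factor $w_{K_0}$ or $w_{K_1}$ directly, and we first have to move within the cell. By a \emph{half chain} we mean a chain $\tau_1\succ\dots\succ\tau_m\succ\sigma_\nu\tau_m$.

If there is a half chain, then the $\tau_j$ and the $\sigma_\nu\tau_j$ together form a chain $E$. By \eqref{eq:orbit}, Corollary~\ref{cor:mirror} and Lemma~\ref{lem:factor}, we conclude:
\begin{equation}\label{eq:half}
\begin{gathered}
\text{if a generic $p\in xA$ has a half chain,}\\
\text{then $x$ has a prefix $x_1w_K$ with $K=K_0$ or $K_1$.}
\end{gathered}
\end{equation}

\begin{lem}\label{lem:square}
Assume the hypotheses of Proposition~\ref{prop:strip}, and suppose that $p$ has no half chain. Then there are $\alpha\succ\beta$ with $\alpha,\beta,p(\alpha),p(\beta)\in(0,1)$. If $m\ge2$, they can be chosen so that for some $\nu\in\{0,1\}$ there is a chain
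\[
\tau_1\succ\dots\succ\tau_{m-1}\succ\alpha\succ\beta\succ\sigma_\nu\tau_{m-1}.
\]
\end{lem}

\begin{proof}
Let $\gamma_1\succ\dots\succ\gamma_{2m}$ be a chain, and put $\alpha=\gamma_m$ and $\beta=\gamma_{m+1}$. No integer $\nu$ satisfies $\alpha<\nu<p(\alpha)$, since $\gamma_1,\dots,\gamma_m$ would give a half chain. Similarly, none satisfies $p(\beta)<\nu<\beta$. As $\alpha<\beta$ and $p(\beta)<p(\alpha)$, no integer separates two of these four numbers. After applying an element of $\Delta$ to the chain, we may assume that they lie in $(0,1)$. This finishes the case $m=1$.

Let $m\ge2$, and put $\delta=\gamma_{m+2}$ and $E=\{\gamma_1,\dots,\gamma_{m+2}\}$. Within $E$, only $\delta$ can satisfy $\gamma>1$ or $p(\gamma)<0$. Only the $\gamma_j$ with $j<m$ can satisfy $\gamma<0$ or $p(\gamma)>1$. We claim that
\begin{equation}\label{eq:claim}
\sigma_\nu\delta\succ\alpha\quad\text{for some }\nu\in\Z.
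\end{equation}

Suppose first that two points $\gamma\succ\gamma'$ of $E$ lie in one orbit. Then $\gamma=\sigma_\nu\gamma'$, where $\gamma<\nu<p(\gamma)$ and $p(\gamma')<\nu<\gamma'$. This forces $\gamma'=\delta$ and $\gamma=\gamma_j$ with $j<m$, so \eqref{eq:claim} holds.

Otherwise we apply Corollary~\ref{cor:loop} with $\mu=\frac12$. In both of its cases, the two points must be $\delta$ and some $\gamma_j$ with $j<m$. In case (i) we have $\nu\le0$, and
\[
2\nu-\delta<0<\alpha,\qquad 2\nu-p(\delta)>p(\gamma_j)>p(\alpha).
\]
In case (ii) we have $\nu\ge1$, and
\[
2\nu-\delta<\gamma_j<\alpha,\qquad 2\nu-p(\delta)>1>p(\alpha).
\]
This proves \eqref{eq:claim}.

Put $(\tau_1,\dots,\tau_{m-1})=(\sigma_\nu\gamma_{2m},\dots,\sigma_\nu\delta)$ and $\tau=\tau_{m-1}$. Then $\tau\succ\alpha\succ\beta\succ\sigma_\nu\tau$, and it remains to arrange that $\nu\in\{0,1\}$. If $\nu\le0$, then $\beta<\sigma_\nu\tau\le\sigma_0\tau$ and $p(\sigma_0\tau)=-p(\tau)<0<p(\beta)$, so $\beta\succ\sigma_0\tau$. If $\nu\ge1$, then $\beta<1<\sigma_1\tau$ and $p(\sigma_1\tau)\le p(\sigma_\nu\tau)<p(\beta)$, so $\beta\succ\sigma_1\tau$.
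\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:strip} in type $C$]
If $p$ has a half chain, the result follows from \eqref{eq:half} and \eqref{eq:sandwich}. Otherwise take $\alpha$, $\beta$ and the $\tau_j$ as in Lemma~\ref{lem:square}. There are no $\tau_j$ if $m=1$. By symmetry we may assume $\nu=0$. Let
\[
Z=\{\omega\in\Omega\mid |\omega|\le\beta,\ |p(\omega)|\le p(\alpha)\}.
\]
This set is $\sigma_0$-stable and convex for $\lhd$, and it contains $\alpha$ and $\beta$. It lies in $(-1,1)$, so it consists of two points from each of $r$ orbits, for some $r\ge2$. Moreover, $\tau_j\succ\omega\succ-\tau_j$ for all $j$ and all $\omega\in Z$. By \eqref{eq:orbit}, Corollary~\ref{cor:mirror} applies to $E=Z\cup\{\pm\tau_j\}$.

Take the resulting point, and add $\pm(m-j)\epsilon$ to its values on $\pm[\tau_j]$, for a small $\epsilon>0$. The new point $q$ is still admissible, because no $\pm\tau_j$ is $\lhd$-comparable with another point of $E$. It lies only on walls $H(\omega,\omega')$ with $\omega,\omega'\in Z$, and its face has type $K=\{s_0,\dots,s_{r-1}\}$.

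Write $x=x_1ux_2$ as in Lemma~\ref{lem:factor}. We have $u\neq1$, since $H(\alpha,\beta)$ contains $q$ and separates $b$ from $p$. Let $s_i$ be the first letter of a reduced word for $u$, and put
\[
y_j=x_1s_is_{i-1}\cdots s_j\qquad(i\ge j\ge0).
\]
Then $y_i$ is a prefix of $x$. Since $x_1$ is minimal in $x_1W_K$, we have $R(y_j)\cap K=\{s_j\}$. By (B), all the $y_j$ lie in one right cell.

The alcove $y_0A$ has $q$ in its closure. Its wall of type $s_0$ separates it from $A$ and contains $q$, so this wall is $H(\omega,-\omega)$ for some negative $\omega\in Z$. A generic point of $y_0A$ close to $q$ therefore has the half chain $\tau_1\succ\dots\succ\tau_{m-1}\succ\omega\succ-\omega$. Now \eqref{eq:half} gives
\[
\cO_k\le\cO(x)\le\cO(y_i)=\cO(y_0)\le\cO_k.
\]
Thus $x$ lies in $\bc$. It is linked to $y_i$, hence to $y_0$, and hence to the prefix of $y_0$ provided by \eqref{eq:half}.
\end{proof}

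\begin{proof}[Proof of Proposition~\ref{prop:region} in type $C$]
By \eqref{eq:descent},
\[
\omega_m<\dots<\omega_1<0\qquad\text{and}\qquad\omega_{m+1}<\dots<\omega_n<1.
\]
So $\Gamma=(\omega_m,\dots,\omega_1,-\omega_1,\dots,-\omega_m)$ is a chain, adapted to the frame $\theta=([\omega_m],\dots,[\omega_1])$. The walls $H(\omega,\omega')$ with $\omega,\omega'\in M(\theta)$ cut out a component of their complement containing $p$, namely
\[
0<q(\omega_{m+1})<\dots<q(\omega_n)<1.
\]
If $\omega_{m+1}>0$, this component contains $b$, and so $p\in\cR(\theta,\Gamma)$.

Suppose that $\omega_{m+1}<0$. The set $I=K_0\cup\{s_m\}$ has type $B_{m+1}$. Write $y=y'w_Iz$, with $y'$ minimal in $y'W_I$ and $z\in W_I$. The right inversions of $z$ correspond to those walls through the face of $yA$ of type $I$ that do not separate $yA$ from $A$. In particular, $R(z)=I\smallsetminus R(y)=\{s_m\}$. All the walls $H(\omega_i,-\omega_i)$ with $i\le m+1$ do separate, so no inversion of $z$ is conjugate to $s_0$. Hence $z=s_js_{j+1}\cdots s_m$ for some $1\le j\le m$. Put
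\[
z'=s_js_{j-1}\cdots s_1s_0s_1\cdots s_m.
\]

We pass from $z$ to $s_j$ by deleting letters on the right, and then from $s_j$ to $z'$ by appending letters. Each element on this path has exactly one right descent, and consecutive elements have different ones. Multiply the path on the left by $y'w_I$. This replaces each descent set by its complement in $I$, so by (B) we obtain a path within a right cell. Thus $y$ is linked to $y''=y'w_Iz'$, and $R(y'')\supset K_0$.

Let $\omega_i''$ denote the points $\omega_i$ attached to $y''$. Since $z'$ has an inversion conjugate to $s_0$, one of the walls $H(\omega''_i,-\omega''_i)$ with $i\le m+1$ does not separate $y''A$ from $A$. Those with $i\le m$ do, because $K_0\subset R(y'')$. Therefore $\omega''_{m+1}>0$, and the first paragraph applies to $y''$.
\end{proof}

\end{document}
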